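# Optimal Parameterized Approximation of Equality MinCSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Wahlström identified the finite equality languages $\Gamma$ for which $\mathrm{MinCSP}(\Gamma)$, parameterized by the solution cost, has a constant-factor FPT-approximation. We determine the best factor for every such language. We define an explicit rational number $\rho(\Gamma)$, give an FPT $\rho(\Gamma)$-approximation, and rule out every smaller factor under the Parameterized Inapproximability Hypothesis, and hence under ETH. In particular, the optimal factor for Steiner Multicut with terminal sets of bounded size is $3/2$, improving on $2$. For Disjunctive Multicut with lists of length $d$ it is $\lfloor 2d/3\rfloor+1$, improving on a factor exponential in $d$.

## 1 Introduction

Fix a finite set $\Gamma$ of relations. An instance of $\mathrm{MinCSP}(\Gamma)$ consists of constraints over $\Gamma$, each *soft* or *crisp*, and an integer $k$. The task is to make the instance satisfiable by deleting at most $k$ soft constraints. We call $\Gamma$ an *equality language* if its domain is $\mathbb N$ and its relations are Boolean combinations of equalities between arguments.

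These languages describe undirected cut problems, with soft equalities as edges. Adding crisp disequalities gives Edge Multicut. The relation $\mathsf{NAE}_p$, which says that its $p$ arguments are not all equal, gives Steiner Multicut. The relation $R^{\ne}_d\equiv\bigvee_{i=1}^d(x_i\ne y_i)$ gives Disjunctive Multicut, where one request must be fulfilled from each list of at most $d$ cut requests.

Osipov and Wahlström [1] classified all equality languages under the parameter $k$. A relation is *negative* if it is a conjunction of equalities and of disjunctions of disequalities. It is *strictly negative* if no equalities are needed, and *constant* if it contains $(1,\dots,1)$. A language has one of these properties if all its relations do. Constant and strictly negative languages give trivial problems. Among the others, the negative languages have a constant-factor FPT-approximation, and the rest have none unless FPT = W[2]. This leaves open how well each negative language can be approximated. We answer that question.

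### 1.1 Related work

Multicut is FPT [2, 3], while Steiner Multicut is W[1]-hard already for triples [4]. In [1], Steiner Multicut is approximated within a factor of $2$ in time $O^*(2^{O(k)})$. The algorithm there for Disjunctive Multicut doubles its budget in each of up to $3d$ rounds. We know of no later improvement of either factor.

Dabrowski et al. [5] proved under ETH that minimum cut with bundles of $b$ edges has no FPT-approximation below $b$. This is essentially the lower bound for a conjunction of $b$ equalities, and Section 4.3 follows their use of bundled cuts. For the related problem Rectangle Stabbing, Chu et al. [6] give an FPT-approximation below $2$ and rule out factors below $5/4$.

The *Parameterized Inapproximability Hypothesis* (PIH) [7] concerns binary CSPs, parameterized by the number of variables. It states that for some $\varepsilon>0$, no FPT algorithm distinguishes satisfiable instances from those where every assignment violates an $\varepsilon$ fraction of the constraints. It follows from ETH [8].

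### 1.2 Our results

**Theorem 1.** *Let $\Gamma$ be a finite negative equality language that is neither constant nor strictly negative, and let $\rho(\Gamma)$ be the rational number defined in Section 3. Then $\mathrm{MinCSP}(\Gamma)$ has an FPT $\rho(\Gamma)$-approximation. Under PIH, it has no FPT $c$-approximation for any $1\le c<\rho(\Gamma)$.*

Together with [1], this gives the optimal factor for every equality language. Here are some values.

| Relation $R$ | $\rho(\{R,=,\ne\})$ |
|---|---|
| $\bigwedge_{i=1}^{\nu}(x_i\ne y_i)$ | $3\nu/(2\nu+1)$ |
| $(x_1=y_1)\wedge(x_2\ne y_2)$ | $3/2$ |
| $\bigwedge_{i=1}^{b}(x_i=y_i)$ | $b$ |
| $\mathsf{NAE}_p$, $p\ge3$ | $3/2$ |
| $R^{\ne}_d$ | $\lfloor2d/3\rfloor+1$ |

The algorithm also handles vertex deletion, the setting in which [1] states its two approximation algorithms. As in [1], a deleted vertex fulfils every request that contains it, and undeletable vertices are allowed.

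**Theorem 2.** *Fix $d\ge2$ and $p\ge3$. For both edge and vertex deletion, Disjunctive Multicut with lists of length at most $d$ has an FPT $(\lfloor2d/3\rfloor+1)$-approximation, and Steiner Multicut with terminal sets of size at most $p$ has an FPT $3/2$-approximation. Under PIH, both factors are optimal.*

The algorithm finds many relaxed solutions, each of which can fail only near its own small part of the instance. Ramsey's theorem arranges them into one cut that moves over time, and we combine a few snapshots of this cut. The reductions force any algorithm to face the same situation.

**Roadmap.** Section 2 fixes notation and tools. Section 3 defines $\rho$ and derives both theorems from four lemmas. Section 4 gives the reductions, Sections 5 and 6 give the algorithms, and Section 7 concludes.

## 2 Preliminaries

**Negative relations.** All relations are nonempty and not complete, and $r$ is the largest arity in $\Gamma$. The equalities implied by a negative relation $R$ partition its arguments into *classes*. Let $b(R)$ be the number of classes with at least two arguments.

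A tuple that is constant on each class induces a partition of the set of classes. The partition into singletons is accepted by $R$, and the rejected partitions are closed under coarsening. An *obstruction* is a finest rejected partition. Its *blocks* are its parts with at least two classes, and its *profile* is the list of its block sizes. Suppose the different parts of an obstruction receive disjoint sets of values. Then $R$ holds exactly when some block is not constant.

A language as in Theorem 1 has an obstruction and a relation with $b(R)\ge1$. It therefore expresses $\ne$ and $=$, by repeating variables and using fresh ones.

The relation $R$ is *conjunctive* if all its profiles are $(2)$. Its obstructions are then disequalities between classes. In this case $\nu(R)$ is the largest size of a matching formed by the disequalities between one-argument classes.

**Cut instances.** A *cut instance* has a hypergraph $H$ on a set $V$ of variables, and a set of soft or crisp constraints. Each constraint owns some hyperedges and some *clauses*. A clause is a list of disjoint *blocks*, each of at least two variables, and its profile is the list of block sizes. The clauses of one constraint involve at most $r$ variables. Hyperedges may have any size.

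For a set $Z$ of soft constraints, $H-Z$ is obtained by removing their hyperedges. We call $Z$ a *solution* if every clause of every constraint outside $Z$ has a block that meets two components of $H-Z$.

An instance of $\mathrm{MinCSP}(\Gamma)$ translates as follows. Using crisp equalities, make the variables in each scope distinct. Give each constraint one hyperedge per class of size at least two. Give it one clause per obstruction, with each class represented by one of its variables. Assigning distinct values to the components of $H-Z$ shows that the solutions are preserved.

**Approximation.** A $c$-approximation returns a solution of size at most $ck$, or correctly reports that none of size at most $k$ exists. Our lower bounds hold even for distinguishing cost at most $k$ from cost above $ck$.

**Boolean MinCSP.** The *Gaifman graph* of a Boolean relation joins two arguments if the projection onto them is not $\{0,1\}^2$.

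**Theorem 3** ([9], Theorem 1.2 and the remark after Theorem 1.3). *Boolean MinCSP is FPT, parameterized by the cost and the maximum arity, if every relation is definable in 2-CNF and its Gaifman graph has no induced $2K_2$.*

**Label Cover.** An instance is a bipartite graph on $U\cup Y$ with a label set $\Sigma$ and a map $\pi_{uy}\colon\Sigma\to\Sigma$ for each edge. A labelling $\lambda$ satisfies $uy$ if $\pi_{uy}(\lambda(u))=\lambda(y)$. The parameter is $|U|+|Y|$. Parallel repetition [10] of the constraint–variable game gives the following standard form of PIH.

**Theorem 4.** *Assume PIH and let $\delta>0$. No FPT algorithm distinguishes satisfiable Label Cover instances from* no-instances, *in which every labelling satisfies at most a $\delta$ fraction of the edges.*

A random vertex of $U$ or of $Y$ is an endpoint of a uniformly random edge. We write $\mu$ for these distributions.

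## 3 Approximation Ratios for Equality Constraint Languages

If all relations of $\Gamma$ are conjunctive, define
$$\rho(\Gamma)=\max\ \min\Big\{\mathbb E\,[b(R)+\nu(R)],\ \tfrac32\,\mathbb E\,[b(R)]\Big\},$$
where the maximum is over all probability distributions of $R\in\Gamma$. This is a linear program, so the maximum is attained at a rational distribution.

Otherwise the ratio depends on the profiles of $\Gamma$. For a profile $P=(p_1\le\dots\le p_\ell)$ and $0\le s<\ell=\ell(P)$, define the *surplus*
$$S_P(s)=\sum_{i\le s}\min(p_i-2,\,2)+\sum_{i>s}p_i-2.$$
It is non-increasing in $s$. It can only decrease if $s$ other blocks are put in the first sum in place of the $s$ smallest.

Let $m$ be the largest integer for which some profile has $\ell(P)\ge m$ and $S_P(m-1)\ge m$. Since $\Gamma$ is not conjunctive, $m\ge1$. Put
$$q=\max\left\{1,\ \min_{P,\ m<g\le\ell(P)}\left\lfloor\frac{g-S_P(g-2)}{g-m}\right\rfloor\right\},$$
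with $q=\infty$ if no profile has more than $m$ blocks. Finally, define
$$\sigma=m+\frac12+\frac1{2q},\qquad b=\max_{R\in\Gamma}b(R),\qquad \rho(\Gamma)=b\,\sigma.$$

To interpret the surplus, imagine a cut that moves along a path. Two variables of a block detect it while it is between them. Where two such intervals just touch, a third variable is needed to detect the cut at the touching point. The surplus counts the usable spare variables when $s$ blocks serve as bounded intervals.

**Example.** For $\mathsf{NAE}_p$ we get $m=1$ and $q=\infty$. For $R^{\ne}_d$ with $d\ge2$ we have $S_P(s)=2(d-s)-2$, so $m=\lfloor2d/3\rfloor$ and $q=1$. The profiles $(2,2,5)$ and $(2,2,2,2)$ together give $m=3$, $q=2$ and $\sigma=15/4$.

Call a pair $(m,q)$ of positive integers *safe* for a set of profiles if one of the following holds.

1. $q=1$, and every profile with $\ell(P)>m$ has $S_P(m)\le m$.
2. $q\ge2$, and $S_P(g-2)\le g-(g-m)q$ for all $P$ and all $m<g\le\ell(P)$.

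The pair defined above is safe if $q$ is finite. If no profile has more than $m$ blocks, then $(m,q)$ is safe for every $q$.

**Lemma 5** (Section 6). *Let $(m,q)$ be safe for the profiles of a cut instance of size $n$, and let $k$ and $K$ be integers. For some computable $f=f(k,K,m,q,r)$, in time $f\cdot n^{O(1)}$ one can find either*

- *a solution of size at most $(m+\frac12+\frac1{2q})K$, or*
- *a set of at most $f\log^2n$ constraints that meets every solution with at most $k$ constraints and at most $K$ hyperedges.*

**Lemma 6** (Section 5). *Let $\Gamma$ be conjunctive. Given a solution $Z_0$ and an integer $k'$, one can find a solution of size at most $k'$ in FPT time in $|Z_0|+k'$, provided that the values $b(R)+\nu(R)$ sum to at most $k'$ over the constraints of some solution.*

**Lemma 7** (Sections 4.2 and 4.3). *Assume PIH. If $\Gamma$ is not conjunctive, there is no FPT-approximation below $b\sigma$. There is none below $\sigma$ even if only binary equalities are soft.*

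**Lemma 8** (Section 4.4). *Assume PIH. If $\Gamma$ is conjunctive, there is no FPT-approximation below $\rho(\Gamma)$.*

*Proof of Theorem 1.* The lower bounds are Lemmas 7 and 8.

For a non-conjunctive language, apply Lemma 5 with $K=bk$. If $q=\infty$, use $q=K+2$ instead. Then $K/(2q)<1/2$, so the size of a returned solution, being an integer, is at most $(m+\frac12)K$. If the lemma returns a set of constraints, branch on deleting one of its soft members and recurse with budget $k-1$. Rejecting at negative budgets, we obtain size at most $1+\rho(k-1)\le\rho k$. The search tree has size $(f\log^2n)^{O(k)}$, which is FPT.

For a conjunctive language, the same algorithm with $m=1$ and $q=\infty$ finds a solution $Z_0$ of size $O(k)$ or rejects. Let $Z$ be a solution of size at most $k$. By the definition of $\rho$, either $\sum_Z(b+\nu)\le\rho k$ or $\frac32\sum_Zb\le\rho k$. In the first case, Lemma 6 finds a solution of size at most $\rho k$. In the second case, apply Lemma 5 with $K=\lfloor2\rho k/3\rfloor$, $m=1$ and $q=K+2$. It gives such a solution, or a set on which we branch as before. We try both options at every node of the search tree. ∎

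*Proof of Theorem 2.* For vertex deletion, create a variable for each edge and for each occurrence of a vertex in a request or terminal set. Each vertex becomes a constraint with one hyperedge, consisting of its edges and its occurrences. Each list or terminal set becomes a crisp clause. Edge deletion reduces to vertex deletion by subdividing the edges and making the original vertices undeletable.

Run the algorithm above with $K=k$. Shorter lists and smaller sets do not change the values $m$ and $q$ from the example. The lower bounds follow from the second statement of Lemma 7. ∎

## 4 Reductions

All reductions start from Theorem 4, with $\delta$ chosen last and sufficiently small.

### 4.1 Lists of labels

We use two standard list-decoding arguments, in the style of Feige [11].

**Lemma 9.** *In a no-instance of Label Cover the following hold.*

*(a) Let $\mathcal L$ give each $y\in Y$ a list of labels, with $\mathbb E_y|\mathcal L(y)|\le\Lambda$. A random $u$ has a label $x$ with $\pi_{uy}(x)\in\mathcal L(y)$ for all neighbours $y$ with probability at most $\sqrt{\delta\Lambda}$.*

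*(b) Let $\mathcal L,\mathcal L'$ give each $u\in U$ lists of at most three labels. For a random $y$ with independent random neighbours $u,u'$, the sets $\pi_{uy}(\mathcal L(u))$ and $\pi_{u'y}(\mathcal L'(u'))$ intersect with probability at most $9\delta$.*

*Proof.* For (a), let $\eta$ be the probability. Give each such $u$ its label $x$, and give $y$ a random label from $\mathcal L(y)$. By Cauchy–Schwarz, the expected fraction of satisfied edges is at least $\eta^2/\Lambda$.

For (b), give $u$ a random label from $\mathcal L(u)$. Give $y$ the projection of a random label from $\mathcal L'(u')$, for a random neighbour $u'$. The expected fraction of satisfied edges is at least one ninth of the probability in question. ∎

### 4.2 Hardness from clauses

We prove the second statement of Lemma 7. Fix a small rational $\varepsilon>0$ and a large integer $M$, depending on $\varepsilon$ and $\Gamma$. Order $\Sigma$ arbitrarily.

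**Construction.** Create $M$ vertices called *hubs*. For each ordered pair $(w,w')$ of distinct hubs and each $u\in U$, add a *strand* from $w$ to $w'$. It is a series of *segments* indexed by $a\in\Sigma$, and consecutive segments share a vertex called a *joint*. A segment consists of one path for each $u'\in U$, with edges indexed by $x\in\Sigma$. At every hub and joint, attach a pendant edge, or *leg*, for each pair $(y,c)\in Y\times\Sigma$.

Edges are soft equalities, with the following weights:
$$\frac{\mu(u)\mu(u')}{M(M-1)}\ \text{ on paths},\qquad\frac{\varepsilon\mu(y)}M\ \text{ on hub legs},\qquad\frac{\varepsilon\mu(u)\mu(y)}{M(M-1)}\ \text{ on joint legs}.$$
After scaling by a function of the parameter, the weights are realized by parallel edges. An edge counts as deleted when all its copies are.

The *layer* $(u,u')$ consists of the hubs, the paths with index $u'$ in the strands with index $u$, and the legs attached to these. Within a layer, each strand is a path whose edges are indexed by the *positions* $\omega=(a,x)$ in lexicographic order. Let $F_\omega$ consist of

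- the edge $\omega$ of every strand of the layer;
- the legs $(y,\pi_{uy}(a))$ at all hubs, for all neighbours $y$ of $u$;
- the legs $(y,\pi_{u'y}(x))$ at the joints bounding segment $a$, for all neighbours $y$ of $u'$.

The *support* of a hub or one of its leaves is that hub. The support of any other vertex is the pair of ends of its strand.

Add crisp disequalities between the hubs. Next consider each layer, each obstruction of $\Gamma$, and each placement of its blocks on vertices of the layer, with repetitions allowed. Call the placement *valid* if different blocks have disjoint supports, and for every $\omega$ some block is disconnected in the layer minus $F_\omega$. For each valid placement add the corresponding crisp constraint, with fresh variables for the other classes. The construction takes FPT time.

**Completeness.** Let $\lambda$ be a satisfying labelling. Delete $F_{(\lambda(u),\lambda(u'))}$ in every layer $(u,u')$. Only legs of the form $(y,\lambda(y))$ are deleted, at the hubs and at two joints per strand at most. So the total weight is at most $1+3\varepsilon$.

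Assign distinct values to the components. The hubs are separated, and each vertex is either an isolated leaf or connected to a hub in its support. In each valid placement, different blocks thus get disjoint values and some block is not constant. All crisp constraints hold.

**Soundness.** Consider a solution of weight at most $\sigma$ for a no-instance. The deleted legs at a hub define lists on $Y$. So do the deleted legs at all joints of a strand, taken together. In both cases the average list size is at most $\sigma/\varepsilon$.

Call a layer $(u,u')$ *clean* if it has two properties.

- For every hub and every $a$, some leg $(y,\pi_{uy}(a))$ at that hub survives.
- For every strand of the layer and every $x$, some leg $(y,\pi_{u'y}(x))$ survives at all its joints.

We say that these legs *check* the segment $a$, or the position $(a,x)$. By Lemma 9(a) and concavity, a random layer is clean with probability at least $1-M^2\sqrt{\delta\sigma/\varepsilon}\ge1-\varepsilon$.

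Fix a clean layer. Call its deleted positions *cuts*, and let $f(w,w')\ge1$ be the number of cuts on the strand from $w$ to $w'$. We will show that $f$ has average at least $\sigma-\varepsilon$. The solution then has weight at least $(1-\varepsilon)(\sigma-\varepsilon)$, which proves the claim.

An open interval of positions is *available* if there are $r+2$ strands with pairwise disjoint ends that have no cut in it. A pair of positions $(\omega,\omega')$ *wraps* if there are strands $w'\to w\to w''$ such that the first has no cut after $\omega$ and the second has none before $\omega'$.

**Lemma 10.** *Let $P$ be a profile of $\Gamma$, let $s<\ell(P)$, and put $c=s+1$. There is a set $T\subseteq[c]$ of size $\min(c,S_P(s))$ such that no positions $\omega_j\le\omega'_j$, $j\in[c]$, satisfy all of the following.*

1. *$\omega_j<\omega'_j$ for $j\notin T$.*
2. *For $j<c$, we have $\omega_j\le\omega'_{j+1}$ and the interval $(\omega_j,\omega'_{j+1})$ is available.*
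3. *Either $s\le\ell(P)-2$ and both $(-\infty,\omega'_1)$ and $(\omega_c,\infty)$ are available, or $\omega'_1\le\omega_c$ and $(\omega_c,\omega'_1)$ wraps.*

*Proof.* Call the indices in $[c]$ *junctions*. The $s$ smallest blocks will serve the intervals in item 2. Such a block has *capacity* $\min(p_i-2,2)$ and may look after that many of its two adjacent junctions.

Order these blocks as follows. First alternate capacities $2$ and $0$ for as long as possible, beginning and ending with $2$. These blocks look after disjoint pairs of junctions. Next put the remaining blocks of positive capacity, each looking after its right junction. Put the remaining blocks of capacity $0$ last. Then either all capacity is used or every junction is looked after.

In the other blocks, set aside two places in total. Each of the remaining $\sum_{i>s}p_i-2$ places looks after one more junction, while any are left. Let $T$ be the set of junctions looked after.

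Suppose the positions exist. We build a valid placement in which every block is connected, contradicting feasibility.

- *Outer intervals.* In the first case of item 3, choose a strand with no cut before $\omega'_1$ and put the vertex just before $\omega'_1$ into one block. Treat $(\omega_c,\infty)$ symmetrically with another block. In the second case, put the corresponding vertices of the two wrapping strands into one block. Each of these blocks is connected to a hub.
- *Other large blocks.* Each remaining block with index above $s$ gets a fresh hub. For every junction $j$ looked after by a block with index above $s$, add the leaf at its hub that checks the segment of $\omega_j$. Use distinct leaves, and fill unused places with the hub.
- *Bounded intervals.* If $\omega_j$ and $\omega'_{j+1}$ lie in one segment, the block consists of a fresh hub and a leaf that checks this segment. Otherwise choose a strand with no cut in $(\omega_j,\omega'_{j+1})$. Take the vertex just after $\omega_j$ and the vertex just before $\omega'_{j+1}$. The first and last joints between them carry leaves that check $\omega_j$ and $\omega'_{j+1}$, respectively. Add these leaves for the junctions the block looks after. Pad by repetition.

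At most $2\ell(P)+1\le r+1$ hubs are used. So, starting with the wrapping strands if there are any, we can choose disjoint supports. Every block is connected after the solution is deleted.

If $\omega$ lies in one of the $c+1$ intervals, then $F_\omega$ disconnects the block serving that interval. For a wrapping block this uses $\omega'_1\le\omega_c$, which ensures that one of its two vertices stays with the hub $w$. If $\omega$ lies in none of the intervals, then $\omega=\omega_j=\omega'_j$ for some $j$. Hence $j\in T$, and $F_\omega$ isolates a leaf in the block looking after $j$. The placement is valid. ∎

The next lemma lets us treat many similar strands as one. Its first part is a discrete moving-knife argument [12]. Below, "large" means larger than a suitable constant depending on $\Gamma$.

**Lemma 11.** *(a) Given a large set of strands with disjoint ends and at most $f$ cuts each, there are positions $z_1\le\dots\le z_f$ such that the $f+1$ open intervals they determine are available.*

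*(b) Let $W_t$, $t\in\mathbb Z_Q$, be large disjoint sets of hubs, with $Q\ge2$. Suppose every strand from $W_t$ to $W_{t+1}$ has at most $f_t$ cuts. Then there are positions $z_{t,1}\le\dots\le z_{t,f_t}$ as in (a) such that every pair $(z_{t-1,f_{t-1}},z_{t,1})$ wraps.*

*Proof.* (a) List the cuts of each strand as a non-decreasing sequence of length $f$, repeating some if necessary. For $j=1,\dots,f$, remove the $r+2$ remaining strands with the largest $j$th cuts, and let $z_j$ be the smallest of these cuts. The removed strands have no cut in $(z_{j-1},z_j)$, where $z_0=-\infty$. The strands left at the end have no cut after $z_f$. Finally replace $z_j$ by $\max(z_1,\dots,z_j)$, which preserves availability.

Note that $z_1$ is the first cut of one of the strands, and $z_f$ is at least the last cut of one of them.

(b) For $w\in W_t$, let $\phi(w)$ be the largest first cut on a strand from $w$ to $W_{t+1}$. Let $\gamma(w)$ be the smallest last cut on a strand from $W_{t-1}$ to $w$. Let $W_t^-$ be the third of $W_t$ with the smallest $\phi$, and $W_t^+$ the third with the largest $\gamma$. Choose $w_t\in W_t$ outside both.

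Apply (a) to a matching from $W_t^-$ to $W_{t+1}^+$. Then $z_{t,1}\le\phi(w_t)$ and $z_{t,f_t}\ge\gamma(w_{t+1})$. The two strands attaining $\gamma(w_t)$ and $\phi(w_t)$ show that the pair wraps. ∎

Let $P_0$ be a profile with $\ell(P_0)\ge m$ and $S_{P_0}(m-1)\ge m$.

**Lemma 12.** *In a clean layer, none of the following exists.*

1. *A large set of strands with disjoint ends and fewer than $m$ cuts each.*
2. *Sets as in Lemma 11(b) with $Q=2$ and $f_1=f_2=m$.*
3. *For finite $q$, sets as in Lemma 11(b) with $Q=q+1$, one $f_t$ equal to $m+1$, and all others equal to $m$.*

*Proof.* Item 1 is vacuous for $m=1$. Otherwise Lemma 11(a) with $f=m-1$ contradicts Lemma 10 for $P_0$ and $s=m-2$, where $T=[m-1]$.

For items 2 and 3, embed the positions in $(0,1)$ in order. List the numbers $z_{t,j}+t$, for $t\in\mathbb Z$, as a non-decreasing sequence $(z_i)_{i\in\mathbb Z}$. With $L=\sum_{t\in\mathbb Z_Q}f_t$ we have $z_{i+L}=z_i+Q$. Modulo $1$, each gap $(z_i,z_{i+1})$ is available if it contains no integer, and comes from a wrapping pair otherwise.

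We claim that
$$z_{i+m}<z_i+1\quad\text{for all }i.\tag{1}$$
Otherwise the points $\min(z_j,z_i+1)$, $i\le j\le i+m$, split the circle $\mathbb R/\mathbb Z$ into $m$ possibly empty arcs. The arc through $0$ is part of a wrapping gap. Since all $f_t\ge m$, no other gap among these $m$ wraps, so the other arcs are available. This contradicts Lemma 10 for $P_0$ and $s=m-1$, where $T=[m]$.

In item 2 we have $z_{i+2m}=z_i+2$, which contradicts (1).

In item 3 we have $L=mQ+1$. For integers $i,e$ define $\zeta_{Qi+Le}=z_i+e$. As $Q$ and $L$ are coprime, this defines $\zeta_\kappa$ consistently for all $\kappa\in\mathbb Z$. Replacing $(i,e)$ by $(i+m,e-1)$ lowers the index by one, so (1) shows that $\zeta$ is strictly increasing. Also $\zeta_{\kappa+L}=\zeta_\kappa+1$, and each $(\zeta_\kappa,\zeta_{\kappa+Q})$ is an integer translate of a gap.

Shift the indices so that $\zeta_1,\dots,\zeta_L\in(0,1)$. Then the intervals
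$$(-\infty,\zeta_Q),\qquad(\zeta_\kappa,\zeta_{\kappa+Q})\ \text{ for }1\le\kappa\le L-Q,\qquad(\zeta_{L-Q+1},\infty)$$
are available. By the definition of $q$, some $P$ and some $m<g\le\ell(P)$ satisfy $S_P(g-2)\ge L-g(Q-1)$. Take $T$ from Lemma 10 with $s=g-2$ and $c=g-1$. At most $gQ-L-1$ junctions lie outside $T$. This bound is nonnegative, because $g>m$ and $Q\ge2$.

Let $\iota_j=1$ if $j\notin T$, and $\iota_j=0$ otherwise. Define
$$\kappa'_1=Q,\qquad\kappa_j=\min(\kappa'_j-\iota_j,\ L-Q)\ \text{ and }\ \kappa'_{j+1}=\kappa_j+Q\ \text{ for }j<c,\qquad\kappa_c=L-Q+1.$$
If the minimum ever equals $L-Q$, then $\kappa'_c=L$. Otherwise $\kappa'_c-\iota_c=cQ-\sum_j\iota_j\ge L-Q+1$. In both cases $\kappa_c\le\kappa'_c-\iota_c$. The positions $\omega_j=\zeta_{\kappa_j}$ and $\omega'_j=\zeta_{\kappa'_j}$ now contradict Lemma 10. ∎

We can now bound the average of $f$. We use the Erdős–Stone theorem [13]: a graph on $M$ vertices with no complete $(q+1)$-partite subgraph with parts of a given size has density at most $1-1/q+o(1)$.

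By items 1 and 2 of Lemma 12, all but $o(M^2)$ pairs of hubs have at least $m$ cuts in each direction and at least $2m+1$ in total. If $q=\infty$, the average of $f$ is therefore at least $m+\frac12-o(1)$, as required.

Let $q$ be finite, and consider the graph of pairs with exactly $m$ cuts in one direction and $m+1$ in the other. Suppose it contains a complete $(q+1)$-partite graph with very large parts. By the bipartite Ramsey theorem, we can shrink the parts so that the direction with $m$ cuts is the same for all pairs between any two parts. The resulting tournament on the parts has a Hamiltonian path. Closing this path gives item 3, a contradiction.

So this graph has density at most $1-1/q+o(1)$. The average of $f$ is at least $\frac12(2m+1+1/q)-o(1)\ge\sigma-\varepsilon$ for large $M$. This completes the soundness proof.

### 4.3 Hardness from bundles

Fix $t\ge1$. Let $\mathcal T$ be a multiset of tuples $\tau=(y,u_1,\dots,u_t)$ that realizes the distribution of a random $y$ with $t$ independent random neighbours. Its size is bounded by a function of the parameter. A *slot* is a tuple $(\tau,x_1,\dots,x_t)$ in which all the labels $\pi_{u_iy}(x_i)$ agree.

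For $i\in[t]$, define a graph $G_i$ with a source and a sink. It has one parallel *branch* for each $u\in U$, and each branch is a series of segments indexed by $x\in\Sigma$. The segment $(u,x)$ has one parallel path for each $\tau$ with $u_i=u$. This path has one edge for each slot of $\tau$ with $x_i=x$. An empty path is a crisp equality. Thus each slot has one edge in each $G_i$. Call a segment *broken* if each of its paths loses an edge.

A satisfying labelling selects one slot for each $\tau$. In every $G_i$, the edges of these slots separate the source from the sink and leave each vertex connected to one of them.

For a no-instance, take lists $\mathcal L_i(u)$ of size at most three, and call a slot *$i$-listed* if $x_i\in\mathcal L_i(u_i)$. Lemma 9(b) gives:

> (†) For all but a $9t^2\delta$ fraction of the tuples $\tau$, no slot of $\tau$ is $i$-listed for two different $i$.

*Proof of Lemma 7.* Take $R$ with $b(R)=b$ and let $t=b$. Take $b$ disjoint copies of the unweighted instance from Section 4.2. For each soft edge, replace its $i$th copy by a fresh $G_i$. For each slot, implement its $b$ edges by one soft $R$-constraint. Each nontrivial class is placed on the two ends of one edge, and the other classes get fresh variables.

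In a yes-instance, deleting $|\mathcal T|$ constraints simulates the deletion of an edge in all copies. The copies use disjoint values, so the other $R$-constraints hold.

In a no-instance, suppose a solution separates source from sink in the gadgets $G_i$, $i\in J$, of one edge. For $i\in J$, each branch has a broken segment, and we list its label. For each $\tau$ and each $i\in J$, the constraint of some $i$-listed slot of $\tau$ is deleted. By (†), this costs at least $(1-9t^2\delta)|J||\mathcal T|$.

In each copy, the edges whose gadgets are separated form a solution of the original instance. Summing over the edges multiplies the gap of Section 4.2 by at least $(1-9t^2\delta)b$. ∎

### 4.4 Hardness for conjunctive languages

*Proof of Lemma 8.* Choose integers $n_R\ge0$ proportional to an optimal distribution. Put $\bar b=\sum n_Rb(R)$, $\bar\nu=\sum n_R\nu(R)$ and $t=r$.

For each $i\in[t]$ build a *wheel*, a variant of the choice gadget of [1]. It consists of two copies of $G_i$, with the source of each identified with the sink of the other. Add crisp disequalities $v^1\ne v^2$ between corresponding vertices. Let a slot have the edge $vv'$ in $G_i$, with $v$ nearer the source. In wheel $i$, give the slot $\bar b$ parallel equality *pieces* on this edge in each copy, and $2\bar\nu$ disequality pieces $v^1\ne v'^2$.

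A relation $R$ has $b(R)+\nu(R)$ pieces of its own: its nontrivial classes, and a maximum matching of disequalities between its other classes. For each slot, relation $R$, shift $e\in\mathbb Z_t$ and choice of one of the two copies, create $n_R$ soft $R$-constraints. The $j$th piece of such a constraint is placed in wheel $j+e \pmod t$, in the chosen copy if it is an equality. The remaining classes get fresh variables. This uses every piece of the slot exactly once, and the pieces of one constraint lie in different wheels.

For a satisfying labelling, delete the $2t|\mathcal T|\sum n_R$ constraints of the selected slots. Give all terminals distinct values. Corresponding vertices then have opposite values in their wheel, and $v^1=v'^2$ holds only at selected slots. Since different wheels use disjoint values, the remaining constraints hold.

For a no-instance, consider a solution, a wheel $i$ and a branch $u$. Each copy has a broken segment in this branch. There are two cases.

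- *At least three segments are broken in total.* List the labels of three of them. For every $\tau$ with $u_i=u$, at least $3\bar b$ pieces are deleted at $i$-listed slots of $\tau$.
- *Each copy has exactly one broken segment.* These have the same label, since otherwise a joint between them violates its crisp disequality. List that label, and consider the two paths of $\tau$ in these segments. If they lose at least three edges, $3\bar b$ pieces are deleted. Otherwise each loses one edge, and by the crisp disequalities these belong to the same slot. Then $v^1=v'^2$, so $2\bar b+2\bar\nu$ pieces are deleted.

By (†), the solution has size at least $(1-9t^2\delta)\,t|\mathcal T|\min(3\bar b,\,2\bar b+2\bar\nu)$. The ratio of the two costs tends to $\rho(\Gamma)$ as $\delta\to0$. ∎

## 5 Conjunctive Languages

Both algorithms use the Boolean encoding from the Triple Multicut algorithm of [1]. For colours $\alpha\in[p]$, create Boolean variables $v_\alpha$ for each $v\in V$, and $e_\alpha,\hat e_\alpha$ for each hyperedge $e$. Add the crisp constraints $\neg v_\alpha\vee\neg v_\beta$ for $\alpha\ne\beta$. For $v\in e$, add the crisp constraints $v_\alpha\to e_\alpha$ and $\hat e_\alpha\to v_\alpha$. For each hyperedge add the single constraint
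$$\Phi_e=\bigwedge_{\alpha<\beta}(\neg e_\alpha\vee\neg e_\beta)\wedge\bigwedge_\alpha(e_\alpha\to\hat e_\alpha).$$
Its Gaifman graph is a clique with pendant edges, so it has no induced $2K_2$.

An assignment gives $v$ the colour $\alpha$ if $v_\alpha$ is true, and the colour $0$ if there is no such $\alpha$. If $\Phi_e$ holds, then $e$ is monochromatic. Conversely, every colouring extends to an assignment that satisfies $\Phi_e$ for all monochromatic $e$. At the price of violating $\Phi_e$, we may *release* any hyperedge by setting $e_\alpha=1$ and $\hat e_\alpha=0$ for all $\alpha$.

*Proof of Lemma 6.* Let $Z$ be the promised solution. Then $|Z|\le k'$, as every relation has $b+\nu\ge1$. Let $X$ be the set of variables in the constraints of $Z_0$. Give distinct nonzero colours to the components of $H-Z$ that meet $X$, and colour the others $0$.

Guess the colours on $X$. Also guess, for every constraint, the colours of its arguments. We need these guesses to be right only on $Z$, so a perfect hash family [14] reduces them to FPT many trials.

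Use the encoding above, with crisp unit constraints fixing the colours on $X$. Make $\Phi_e$ soft if the owner of $e$ is soft. For each disequality of a constraint $c$ and each colour $\alpha$, add the Boolean clause $\neg x_\alpha\vee\neg y_\alpha$. Here a class with hyperedge $e$ is represented by $\hat e$, and any other class by its variable.

These Boolean clauses are crisp, with one exception. For soft $c$, let $G_c$ be the graph of disequalities between one-argument classes that are guessed to have the same nonzero colour. Choose a maximal matching in $G_c$, and assign every edge of $G_c$ to a matching edge that it meets. For each matching edge, form one soft constraint from the Boolean clauses of its assigned edges, in their common colour. Every edge of its Gaifman graph meets the matching edge, so there is no induced $2K_2$. Apply Theorem 3 with budget $k'$.

If the guesses are right, use the colouring defined by $Z$ and release the hyperedges of $Z$. All crisp constraints hold. Each constraint of $Z$ accounts for at most $b(R)+\nu(R)$ violations, and the others for none.

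Conversely, given an assignment of cost at most $k'$, let $Z'$ consist of the owners of the violated constraints. Suppose a disequality of some $c\notin Z'$ has both ends in one component of $H-Z'$. Either $c\in Z_0$, or the connecting path uses a hyperedge of $Z_0$. In both cases the component meets $X$, so it has a nonzero colour $\alpha$. Then a Boolean clause of $c$ is violated, a contradiction. Hence $Z'$ is a solution. ∎

## 6 Disjunctive and Steiner Multicut

We prove Lemma 5. Discard every clause with a block that meets two components of $H$, since it always holds. A colouring *cuts* a hyperedge or block if it is not constant on it.

### 6.1 Boxes and witnesses

As in connectivity oracles for failure-prone graphs [15], we describe a cut by intervals in a traversal of a spanning forest. Take a spanning forest of the incidence graph of $H$, rooted at variables. Number its nodes in preorder, and number the constraints after them. We identify all these objects with their numbers in $[n]$.

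For a hyperedge $z$, let $\bar z$ be its last descendant. The *code* of a solution $Z$ consists of its constraints, the variables in their clauses, and $z$ and $\bar z$ for each of its hyperedges $z$. For the solutions in Lemma 5, the code has at most $h=(r+1)k+2K$ elements.

Consider a partition of $[n]$ into intervals called *cells*. A *box* $B$ is a set of at most $h$ cells. Its *gaps* are the $|B|+1$ possibly empty intervals before, between and after these cells. Its *region* $R(B)$ is the union of its cells that have more than one element. A soft constraint is *suspect* in $B$ if it lies in $R(B)$ and all variables of its clauses lie in cells of $B$.

A *witness* for $B$ is a colouring $\chi\colon V\to\{0,\dots,K+1\}$ with three properties.

- **(W1)** It is nonzero outside $R(B)$ and constant on each gap.
- **(W2)** It cuts at most $K$ hyperedges, all owned by suspect constraints.
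- **(W3)** If a clause of a non-suspect constraint has at most two variables in $R(B)$, and at most one in each block, then $\chi$ cuts one of its blocks.

**Lemma 13.** *One can find a witness for a box, or decide that there is none, in FPT time.*

*Proof.* Guess the colours outside $R(B)$, in at most $(K+1)^{2h+1}$ ways. Use the encoding of Section 5 with budget $K$, making $\Phi_e$ soft exactly when its owner is suspect. In a clause covered by (W3), every block has a variable outside $R(B)$. So the requirement either holds already, or has the form $\chi(u)\ne\alpha\vee\chi(v)\ne\beta$ with $\alpha,\beta\ne0$, possibly with fewer literals. Add it as a crisp Boolean clause and apply Theorem 3. ∎

Call a constraint *exposed* if it is an endpoint of a cell, or if one of its hyperedges is the lowest common ancestor of two cell endpoints, possibly equal.

**Lemma 14.** *Let $Z$ be a solution with at most $k$ constraints and $K$ hyperedges. If no constraint of $Z$ is exposed, then the box $B$ of cells meeting its code has a witness.*

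*Proof.* The constraints and hyperedges of $Z$ are not cell endpoints, so they lie in $R(B)$. In particular, all constraints of $Z$ are suspect.

Let $z$ be a hyperedge of $Z$. Suppose variables $v<v'$ outside $R(B)$ descend from different children of $z$. The first element $x$ of the cell of $v$ satisfies $z<x\le v$. The cell of $v'$ is a singleton or does not contain $\bar z$, so its last element $x'$ satisfies $v'\le x'\le\bar z$. Then $z$ is the lowest common ancestor of $x$ and $x'$, a contradiction.

Hence variables outside $R(B)$ with the same lowest ancestor among the hyperedges of $Z$ are connected in $H-Z$. Those with no such ancestor are connected to their root. Colour the components of $H-Z$ that contain a root by $1$. At most $K$ other components have a variable outside $R(B)$, and we give them distinct colours from $2,\dots,K+1$. Colour the rest $0$.

Variables in one gap have the same ancestors among the hyperedges of $Z$, which gives (W1). Property (W2) is immediate. A clause covered by (W3) has a block that meets two components of $H-Z$ inside one component of $H$. This block has a variable outside $R(B)$, whose colour is used by only one of these components of $H-Z$. So the block is cut. ∎

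### 6.2 Main loop

Let $N_0$ be a sufficiently large computable function of the parameters, as required in Section 6.3. Start with the single cell $[n]$, and repeat the following for $h\lceil\log_2n\rceil+1$ rounds.

1. Test every box for a witness.
2. Greedily build a sequence of boxes that have witnesses and pairwise disjoint regions. A box with empty region may be repeated.
3. If the sequence reaches length $N_0$, stop and pass it to Section 6.3.
4. Otherwise, halve every non-singleton cell of every box in the sequence.

If the loop never stops in step 3, return the exposed constraints.

There are always $O(h^2N_0\log n)$ cells. Thus there are FPT many boxes, since $(\log n)^h\le f(h)\cdot n$, and at most $f\log^2n$ exposed constraints.

Suppose the returned set misses a solution $Z$ with at most $k$ constraints and $K$ hyperedges. Cell endpoints persist under halving, so Lemma 14 applies in every round. The box of $Z$ could not be appended in step 2, so it shares a non-singleton cell with the sequence. In every round, the cell of some element of the code is therefore halved. This can happen at most $h\lceil\log_2n\rceil$ times, a contradiction.

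It remains to turn $N_0$ boxes into a solution.

### 6.3 Ordering the witnesses

**Lemma 15.** *For any $N$, if $N_0$ is large enough, we can select boxes $B_1,\dots,B_N$ with witnesses $\chi_1,\dots,\chi_N$ and give each variable an integer* time *$t(v)$ such that the following hold. Write $\alpha(v)=\chi_1(v)$ and $\beta(v)=\chi_N(v)$.*

1. *$\chi_j(v)=\alpha(v)$ for $j<t(v)$, and $\chi_j(v)=\beta(v)$ for $j>t(v)$.*
2. *If $v\in R(B_j)$, then $t(v)=j$.*
3. *If a constraint is suspect in $B_j$, then each variable $v$ of its clauses has $t(v)=j$ or $\alpha(v)=\beta(v)$.*

*Proof.* By the pigeonhole principle and Ramsey's theorem, select boxes $B_0,\dots,B_{N+1}$ with the following uniformity.

- They have equally many cells, and the $i$th gap has the same colour in all of them. An empty gap is given an arbitrary colour beforehand.
- If the $i$th cell is a single variable in one box, then it is a single variable of the same colour in all.
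- For all $i,i'$, the comparison ($<$, $=$ or $>$) of the $i$th cell of $B_j$ with the $i'$th cell of $B_{j'}$ is the same for all $j<j'$.

For each $i$, the $i$th cells are all equal or all distinct. If they are equal, they are singletons, because the regions are disjoint. If they are distinct, call $i$ *moving*. For moving $i$, let $I_i^j$ be the smallest interval containing the $i$th cells of $B_j$ and $B_{j+1}$.

Let $i,i'$ be moving and $j'\ge j+2$. The four comparisons between the cells defining $I_i^j$ and those defining $I_{i'}^{j'}$ agree. They cannot be equalities, as $i'$ is moving. So these two intervals are disjoint. Consequently, the set $J(v)=\{j:v\in I_i^j\text{ for some moving }i\}$ is contained in $\{t-1,t\}$ for some $t$. Put $t(v)=t$.

If $j\notin J(v)$, then $v$ lies in corresponding gaps of $B_j$ and $B_{j+1}$, or is the same non-moving cell of both. Thus $\chi_j(v)=\chi_{j+1}(v)$, which gives item 1. If $v$ lies in a moving cell of $B_j$ with $1\le j\le N$, then $j-1,j\in J(v)$, so $t(v)=j$. A non-moving cell keeps its colour. This gives items 2 and 3. ∎

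We call the indices $j\in[N]$ times as well. The regions are disjoint, so each constraint is suspect at one time at most, and each hyperedge is cut at one time at most.

### 6.4 Rounding

A hyperedge cut at a time $1<j<N$ has the same pair $(\alpha(v),\beta(v))$ at all its variables. Call this pair its *type*. Let $w_{\alpha\beta}(j)$ count the hyperedges of type $(\alpha,\beta)$ cut at time $j$. These numbers sum to at most $K$.

Put $L=mq+1$. For $N$ large enough, we can choose *levels* $\tau_1<\dots<\tau_L$ among the multiples of $r+3$ in $[1,N-r-3]$ so that all have the same vector $(w_{\alpha\beta})$. The levels split the real line into $L+1$ open *stretches*, each containing at least $r+2$ times.

We use a random shift, as is usual when rounding interval relaxations, but with a separate shift for each colour. Give each colour $\alpha$ an independent uniform *phase* $\theta(\alpha)\in[q]$. For $\alpha\ne\beta$, let $A_{\alpha\beta}$ consist of the levels with indices
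$$\theta(\beta),\ \theta(\beta)+q,\ \dots,\ \theta(\beta)+(m-1)q,$$
together with $\tau_L$ if $\theta(\beta)\le\theta(\alpha)$. Then
$$\min A_{\alpha\beta}=\tau_{\theta(\beta)},\qquad\max A_{\alpha\beta}\ge\tau_{L-q+\theta(\alpha)},\tag{2}$$
and consecutive members have indices at most $q$ apart. The expected size of $A_{\alpha\beta}$ is $m+\frac{q+1}{2q}$. Trying all phases, we find a choice with
$$\sum_{\alpha\ne\beta}w_{\alpha\beta}|A_{\alpha\beta}|\le\Big(m+\frac12+\frac1{2q}\Big)K.\tag{3}$$

Define a new colouring $\psi$. Let $v$ have $\alpha(v)=\alpha$ and $\beta(v)=\beta$. If $\alpha=\beta$, put $\psi(v)=\alpha$. Otherwise consider the *word* $(\chi_a(v))_{a\in A_{\alpha\beta}}$. If it is constantly $\alpha$ or constantly $\beta$, let $\psi(v)$ be that colour. If not, let $\psi(v)$ be the triple $(\alpha,\beta,\text{word})$.

**Lemma 16.** *Every hyperedge cut by $\psi$ has a type $(\alpha,\beta)$ with $\alpha\ne\beta$, and is cut at a time in $A_{\alpha\beta}$.*

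*Proof.* This is clear for hyperedges that are not cut at time $1$ or $N$. Suppose $e$ is cut at time $1$. It is not cut at time $2$, so some $v\in e$ has $\chi_1(v)\ne\chi_2(v)$, and hence $t(v)\le2$. Then all of $e$ has colour $\beta(v)$ from time $3$ on, and so $\psi=\beta(v)$ on $e$. Time $N$ is symmetric. ∎

Delete the owners of the hyperedges cut by $\psi$. They are soft by (W2), and their number is bounded by (3). The next lemma shows that they form a solution, which completes the proof of Lemma 5.

**Lemma 17.** *If $(m,q)$ is safe, then $\psi$ cuts a block of every clause.*

*Proof.* Suppose $\psi$ is constant on each block of a clause $C$ with profile $P$. We give each block $X$ up to two open intervals called *windows*, each with *marked* variables.

First let $\psi(X)$ be a colour $\gamma$. If some $v\in X$ has $\alpha(v)\ne\beta(v)=\gamma$, give $X$ the *left window* $(-\infty,\tau_{\theta(\gamma)})$ and mark one such $v$. If some $v\in X$ has $\gamma=\alpha(v)\ne\beta(v)$, give $X$ the *right window* $(\tau_{L-q+\theta(\gamma)},\infty)$ and mark one such $v$. By (2) and Lemma 15, all these variables have colour $\gamma$ outside their window, and their times lie in its closure.

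Next let $\psi(X)$ be a triple $(\alpha,\beta,\text{word})$. If all variables of $X$ have the same time, $X$ gets no window. Otherwise the word contains no third colour, since that would determine the time. So it switches from $\alpha$ to $\beta$ between consecutive members $a<a'$ of $A_{\alpha\beta}$. Give $X$ the *middle window* $(a,a')$. All its variables have times in $[a,a']$. Mark one with the smallest time and one with the largest.

In all cases we have:

> (∗) If $\chi_j$ cuts $X$ and $j$ lies in no window of $X$, then $X$ contains an unmarked variable with time $j$.

Indeed, in the first case the variable that deviates from $\gamma$ has $\alpha(v)=\beta(v)$. A block with a middle window is not cut outside it. A block with a triple and no window can be cut only at its common time.

*The windows cover all stretches.* Each stretch contains a time $j$ at which the owner of $C$ is not suspect and which is not the time of any variable of $C$. By (W3), $\chi_j$ cuts a block, and by (∗), $j$ lies in a window. Windows end at levels, so the whole stretch is covered.

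Choose a minimal family of windows with the same union as all the windows, and unmark the variables of the other windows. This preserves (∗). The family has one left window, one right window, and some number $s$ of middle windows. These come from $g\in\{s+1,s+2\}$ blocks.

A window covers at most $q$ stretches and at most $q-1$ levels. The left and right windows of a single block together cover only $q+1$ stretches and $q-1$ levels. Since all $L+1$ stretches are covered, we get $gq\ge L$. Therefore
$$m<g\le\ell(P),\qquad\text{and at least }L-g(q-1)\text{ levels are uncovered.}\tag{4}$$
For $q=1$, the same count gives $s\ge m$.

*The owner of $C$ is never suspect.* We first show $s\ge1$. This is clear for $q=1$. If $q\ge2$ and $s=0$, then (4) forces $g=2$ and $m=1$. Safety would give $S_P(0)\le2-q\le0$, but $S_P(0)\ge2$ for a profile with at least two blocks. So some block has a middle window. Its marked variables have different times and satisfy $\alpha(v)\ne\beta(v)$. The claim follows from item 3 of Lemma 15.

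*Every uncovered level $\tau$ is the time of an unmarked variable of $C$.* Suppose not. By minimality, exactly one chosen window ends at $\tau$ and exactly one starts there. They belong to different blocks, because $L>q$. Each has at most one marked variable with time $\tau$, and no other window has any. Thus $C$ has at most two variables in $R(B_\tau)$, in different blocks. By (W3), $\chi_\tau$ cuts a block, which contradicts (∗).

Finally we count. A block of size $p$ with a chosen middle window has $p-2$ unmarked variables. The only uncovered levels among their times are the two ends of the window. So this block accounts for at most $\min(p-2,2)$ uncovered levels. The other blocks have exactly two marked variables in total. Hence at most $S_P(s)$ levels are uncovered, and (4) gives
$$S_P(s)\ \ge\ L-g(q-1)\ =\ g-(g-m)q+1.$$
If $q=1$, then $S_P(m)\ge S_P(s)\ge m+1$. If $q\ge2$, then $S_P(g-2)\ge S_P(s)>g-(g-m)q$. Both conclusions contradict safety. ∎

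## 7 Discussion

We have determined the FPT-approximation threshold of every finite equality language. The formula gives $\rho(\Gamma)=1$ exactly when $\Gamma$ is conjunctive and $b(R)+\nu(R)=1$ for all its relations. This recovers the FPT cases of [1]. In every other case $\rho(\Gamma)\ge6/5$. So, under PIH, an equality MinCSP has an FPT approximation scheme only if it is FPT.

The singleton expansions studied in [1] can be settled as well. By the classification there, each approximable case is FPT, equivalent to an equality MinCSP, or equivalent to a language of conjunctions of equalities with at least two constants. In the last case the threshold is $b$. Splitting each constraint into its at most $b$ nontrivial classes gives a problem that is FPT by [1]. For the lower bound, use the graphs $G_1,\dots,G_b$ of Section 4.3, with all sources assigned $1$ and all sinks assigned $2$.

Two questions remain. Our lower bounds assume PIH, and we do not know whether FPT $\ne$ W[1] suffices. Our running times involve Ramsey numbers and are far above the single-exponential time of the $2$-approximation in [1]. Can the factor $3/2$ for Steiner Multicut be reached in time $2^{\mathrm{poly}(k)}n^{O(1)}$?
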